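\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title[Quasiconformal realization of countable groups]{Quasiconformal realization of countable groups of mapping classes on infinite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group of mapping classes of a surface $S$. We give a necessary and sufficient topological condition for all elements of $G$ to be quasiconformal in a single complex structure on $S$. For a finitely generated group, the condition is that intersection numbers of curves grow at a bounded exponential rate. The criterion fails for uncountable groups.
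\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface without boundary, of finite or infinite type. Denote by $\cS$ the countable set of homotopy classes of simple closed curves that bound neither a disk nor a once-punctured disk, and by $i(\alpha,\beta)$ the geometric intersection number. We assume that $\cS$ is not empty and that $S$ is not the torus. Every complex structure on $S$, always taken compatible with the orientation, is then a hyperbolic Riemann surface $X=\HH/\Gamma$. It is {\it of the first kind} if the limit set of $\Gamma$ is all of $\partial\HH$.

The mapping class group $\Map(S)$ consists of the homotopy classes of orientation-preserving homeomorphisms of $S$. For $g\in\Map(S)$, let $K_X(g)$ be the infimum of the dilatations of the quasiconformal maps $X\to X$ in the class $g$, with $K_X(g)=\infty$ if there are none. The classes with $K_X(g)<\infty$ form the {\it modular group} $\Mod(X)$. When $X$ is of the first kind, this group acts on the Teichm\"uller space $T(X)$, and $g$ moves the basepoint by $\frac12\log K_X(g)$.

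For surfaces of the first kind, \v Sari\'c \cite{Saric} used the heights of quadratic differentials to decide which quasiconformal classes contain an extremal map of Teichm\"uller type. On an infinite surface, a given mapping class need not contain any quasiconformal map, and whether it does depends on $X$. Basmajian and Chandran \cite{BC} divided mapping classes into those that are always, sometimes and never quasiconformal, and proved that $\Map(S)$ is not a modular group when $S$ has infinite type. This leaves the problem of deciding which subgroups of $\Map(S)$ lie in some $\Mod(X)$. These are the groups to which Teichm\"uller theory applies.

We solve this problem for all countable groups. A {\it length function} on a group $G$ is a function $|\cdot|:G\to[0,\infty)$ with $|id|=0$, $|g^{-1}|=|g|$ and $|g_1g_2|\le|g_1|+|g_2|$.

\begin{thm}
\label{thm:main}
For a countable subgroup $G$ of $\Map(S)$, the following are equivalent.
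\begin{enumerate}
\item[(i)] $G\subset\Mod(X)$ for some complex structure $X$ on $S$.
\item[(ii)] $G\subset\Mod(X)$ for some complex structure $X$ of the first kind on $S$.
\item[(iii)] There is a length function on $G$ such that
\begin{equation}
\label{eq:growth}
\sup_{g\in G}\ e^{-|g|}\, i(g\alpha,\beta)<\infty\quad\mbox{for all }\alpha,\beta\in\cS .
\end{equation}
\end{enumerate}
\end{thm}

No uniformity in $\alpha$ and $\beta$ is required in (\ref{eq:growth}), although quasiconformality is a uniform bound over the whole surface.

For finitely generated groups the criterion is the finiteness of one number. Given a finite set $\Sigma\subset\Map(S)$, let $|g|_\Sigma$ be the word length in the group generated by $\Sigma$, and define
$$
\lambda(\Sigma)=\sup_{\alpha,\beta\in\cS}\ \limsup_{k\to\infty}\ \max_{|g|_\Sigma\le k} i(g\alpha,\beta)^{1/k}\in[1,\infty].
$$
This is an analogue of the joint spectral radius of Rota and Strang \cite{RS} (see also \cite{BF,KM}).

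\begin{thm}
\label{thm:fg}
There is an absolute constant $C$ such that, for every $S$ and every set $\Sigma$ of $n\ge1$ mapping classes,
$$
\lambda(\Sigma)^2\ \le\ \inf_X\ \max_{s\in\Sigma}K_X(s)\ \le\ \big(2n\lambda(\Sigma)\big)^{C}.
$$
The infimum may be taken over all complex structures or over those of the first kind. In particular, $\Sigma$ is contained in a modular group if and only if $\lambda(\Sigma)<\infty$.
\end{thm}

For one mapping class of a compact surface, the middle term is the subject of Bers' extremal problem \cite{Bers}. For compact surfaces in general, the content of Theorem \ref{thm:fg} is that the bound does not involve the genus. Finite groups are realized conformally, by Kerckhoff \cite{Kerckhoff} in finite type and by Afton, Calegari, Chen and Lyman \cite{ACCL} in infinite type. Markovic \cite{Markovic} obtained the same conclusion for groups that are already uniformly quasiconformal on some $X$. In our setting no surface is given and the dilatations are unbounded on $G$. As in the definition of $\Mod(X)$, we do not ask that the quasiconformal representatives form a group.

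In Section \ref{sec:examples} we show that Theorem \ref{thm:main} is false for uncountable groups and that a power of $n$ is needed in Theorem \ref{thm:fg}. We also show that the problem cannot be decided one element at a time.

The surface $X$ is found by minimizing a length function, as in \cite{Kerckhoff}. A {\it weight} is a function $w:\cS\to(0,\infty)$. Let $\ell_X(\alpha)$ be the length of the closed geodesic of $X$ in the class $\alpha$, and set
$$
\ell_X(w)=\sum_{\alpha\in\cS}w(\alpha)\ell_X(\alpha).
$$
We say that $X$ {\it minimizes} $w$ if $\ell_X(w)$ is finite and is smallest among all complex structures on $S$. An infinite group usually preserves no weight of finite length, and the best we can ask is that each of its elements changes the weight by a bounded factor. The main step of the paper shows that this is enough.

\begin{thm}
\label{thm:stable}
There is an absolute constant $C_0$ with the following property. Let $w$ and $w'$ be weights with $a^{-1}w\le w'\le aw$ for some $a\ge1$. If $X$ minimizes $w$ and $Y$ minimizes $w'$, then the identity of $S$ is homotopic to a $(2a)^{C_0}$-quasiconformal map $X\to Y$.
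\end{thm}

On surfaces of finite type, such minima were studied by Kerckhoff \cite{Kerckhoff-lines}, Hensel and Sapir \cite{HS}, and Sapir \cite{Sapir}. The closest earlier estimate is that of Choi, Rafi and Series \cite{CRS}, who proved that the line of minima of two measured laminations is a quasi-geodesic. Their constants depend on the topological type, so that the estimate does not pass to infinite surfaces. Our proof takes place in the universal cover, and its constants do not see the topology.

{\it Open problems:} Find a criterion for uncountable groups. Find the best exponents of $n$ and $\lambda(\Sigma)$ in Theorem \ref{thm:fg}. Decide when $X$ can be chosen in the class $O_G$ of surfaces without a Green's function.

\section{A necessary condition for the quasiconformal realization}

The number $i(g\alpha,\beta)$ is the height of $g\alpha$ with respect to a cylinder of height one around $\beta$. The length-area method bounds this height by the dilatation. The argument is the one behind Minsky's inequality \cite{Minsky}, and it is valid for Fuchsian groups of either kind.

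\begin{lem}
\label{lem:necessary}
Let $X$ be a complex structure on $S$ and let $\alpha,\beta\in\cS$. There is a constant $c=c(X,\alpha,\beta)$ such that, for all $g\in\Mod(X)$,
$$
i(g\alpha,\beta)\le c\sqrt{K_X(g)}.
$$
\end{lem}

\begin{proof}
Choose embedded annuli $A_\alpha$ and $A_\beta$ in $X$ with cores $\alpha$ and $\beta$, and let $m_\alpha$ and $m_\beta$ be their moduli. Give $A_\beta$ the flat metric of a cylinder of circumference $1$ and height $m_\beta$, and extend this metric by zero to $X$. Its area is $m_\beta$. A curve in the class $g\alpha$ meets every horizontal circle of the cylinder at least $i(g\alpha,\beta)$ times, so its length is at least $m_\beta\, i(g\alpha,\beta)$.

Let $f$ be a $K$-quasiconformal map in the class $g$. The family of core curves of $f(A_\alpha)$ has extremal length at most $K/m_\alpha$. Therefore $m_\beta\, i(g\alpha,\beta)^2\le K/m_\alpha$.
\end{proof}

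The function $\frac12\log K_X$ is a length function on $\Mod(X)$. If $K_X(s)\le K$ for all $s\in\Sigma$, then $K_X(g)\le K^k$ whenever $|g|_\Sigma\le k$. Thus we have

\begin{prop}
\label{prop:necessary}
Every subgroup of $\Mod(X)$ satisfies (\ref{eq:growth}) with $|g|=\frac12\log K_X(g)$. Every finite set $\Sigma\subset\Map(S)$ satisfies $\lambda(\Sigma)^2\le\max_{s\in\Sigma}K_X(s)$.
\end{prop}

\section{A sufficient condition for the quasiconformal realization}

In this section we deduce Theorems \ref{thm:main} and \ref{thm:fg} from Theorem \ref{thm:stable}, which is proved in Section \ref{sec:stable}.

\subsection{Surfaces of least weighted length}
We start with a compactness statement. The limit surface is allowed to be of the second kind.

\begin{lem}
\label{lem:compact}
Let $X_n$ be complex structures on $S$ with $\sup_n\ell_{X_n}(\alpha)<\infty$ for each $\alpha\in\cS$. Then there is a complex structure $X$ on $S$ such that, along a subsequence, $\ell_{X_n}(\alpha)\to\ell_X(\alpha)$ for all $\alpha\in\cS$.
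\end{lem}

\begin{proof}
Fix a locally finite pants decomposition of $S$, in which each hole of a pair of pants is either a cuff from $\cS$ or a puncture of $S$. We use Fenchel-Nielsen coordinates (see \cite{AR,BS}, \cite[\S 2]{BC} and \cite[Chapter 3]{Buser}). A complex structure assigns a positive length and a real twist to each cuff. It also assigns a non-negative length to each puncture, which is zero for a cusp. Each $\ell_X(\alpha)$ is a continuous function of finitely many coordinates.

All values of the coordinates occur. Indeed, the geodesic pairs of pants can be glued as prescribed, and the result is completed to a hyperbolic surface by attaching funnels and half-planes along the boundary of its metric completion \cite{BS}. The attached pieces form an exterior collar of this boundary. Hence the inclusion of $S$ in the complete surface is homotopic to a homeomorphism.

It remains to show that each coordinate of $X_n$ stays in a compact set. Let $\alpha$ be a cuff. Cutting $S$ along all other cuffs leaves a one-holed torus or a four-holed sphere $S_\alpha$ containing $\alpha$. Choose $\beta\in\cS$ in $S_\alpha$ that crosses $\alpha$. Since $\ell_{X_n}(\beta)$ is bounded, the collar lemma bounds $\ell_{X_n}(\alpha)$ away from zero. The geodesics $\alpha$ and $\beta$ fill $S_\alpha$, so the length of each hole of $S_\alpha$ is at most $2\ell_{X_n}(\alpha)+2\ell_{X_n}(\beta)$. This bounds the lengths at the punctures. Finally, while these lengths stay in a compact set, the length of $\beta$ tends to infinity with the absolute value of the twist along $\alpha$. So the twist is bounded, and a diagonal argument finishes the proof.
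\end{proof}

A weight $w$ is {\it admissible} if $\ell_X(w)<\infty$ for some complex structure $X$.

\begin{prop}
\label{prop:minimum}
Every admissible weight is minimized by some complex structure. Every complex structure that minimizes a weight is of the first kind.
\end{prop}

\begin{proof}
Along a minimizing sequence, $\ell_{X_n}(\alpha)\le\ell_{X_n}(w)/w(\alpha)$ is bounded for each $\alpha$. By Fatou's lemma, the limit given by Lemma \ref{lem:compact} minimizes $w$.

Suppose that $X=\HH/\Gamma$ is of the second kind. We enlarge it in the manner of Bers \cite{Bers-Nielsen}. Each component $I$ of the complement of the limit set in $\partial\HH$ bounds a hyperbolic half-plane $D_I$ in the lower half-plane. The union $U$ of $\HH$ with all the sets $I\cup D_I$ is a simply connected $\Gamma$-invariant domain. The surface $X'=U/\Gamma$ is obtained by attaching an exterior collar to the border of $X$. Thus the inclusion $X\subset X'$ is homotopic to a homeomorphism, and $X'$ defines a complex structure on $S$. Since $U\ne\HH$, the Schwarz lemma gives $\ell_{X'}(\alpha)<\ell_X(\alpha)$ for all $\alpha\in\cS$. Therefore $X$ minimizes no weight.
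\end{proof}

Admissibility can be checked by intersection numbers alone.

\begin{lem}
\label{lem:admissible}
Let $u$ be a weight such that
\begin{equation}
\label{eq:self}
\sum_{\alpha,\beta\in\cS}u(\alpha)u(\beta)\,i(\alpha,\beta)<\infty .
\end{equation}
Then the weight $u^2$ is admissible.
\end{lem}

\begin{proof}
The number $b(\alpha)=\sum_\beta u(\beta)i(\alpha,\beta)$ is positive, and it is finite by (\ref{eq:self}). Enumerate $\cS$, and put the first $n$ curves in pairwise minimal position without triple points. To each such curve $\alpha$ assign a flat cylinder of height $u(\alpha)$ and circumference $2b(\alpha)$. For each point where another of these curves, $\beta$, crosses $\alpha$, mark in this cylinder a rectangle of full height and of width $u(\beta)$. The widths add up to at most $b(\alpha)$. So the rectangles can be chosen disjoint and in the cyclic order of the crossings.

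Identify the two rectangles belonging to each crossing by the appropriate quarter turn. This gives a flat metric on a regular neighborhood of the union of the curves. Extend it to a Riemannian metric on $S$, and let $X_n$ be the associated complex structure. Each of the first $n$ curves $\alpha$ is the core of an embedded annulus of modulus $u(\alpha)/(2b(\alpha))$ in $X_n$. By the Schwarz lemma,
$$
\ell_{X_n}(\alpha)\le 2\pi\, b(\alpha)/u(\alpha).
$$
Lemma \ref{lem:compact} gives a surface $X$ on which this bound holds for all $\alpha\in\cS$. Then $\ell_X(u^2)\le2\pi\sum_\alpha u(\alpha)b(\alpha)<\infty$.
\end{proof}

\subsection{Weights that are invariant up to a bounded factor}
We average over the group with exponentially decreasing coefficients. This is the device that Deroin, Kleptsyn and Navas \cite{DKN} applied to measures on the circle.

\begin{lem}
\label{lem:weight}
Let $G$ be a countable subgroup of $\Map(S)$ with a length function $|\cdot|$ satisfying (\ref{eq:growth}). Let $\|\cdot\|$ be a second length function with $\sum_{g\in G}e^{-\|g\|}<\infty$, and set $\rho(g)=|g|+\|g\|$. Then there is an admissible weight $w$ such that, for all $g\in G$ and $\alpha\in\cS$,
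$$
e^{-2\rho(g)}w(\alpha)\le w(g\alpha)\le e^{2\rho(g)}w(\alpha).
$$
\end{lem}

\begin{proof}
Write $\cS=\{\alpha_1,\alpha_2,\ldots\}$ and $M_{jk}=\sup_g e^{-|g|}i(g\alpha_j,\alpha_k)$. The numbers
$$
\epsilon_j=2^{-j}\Big(1+\max_{k,m\le j}M_{km}\Big)^{-1}
$$
satisfy $\epsilon_j\epsilon_kM_{jk}\le2^{-j-k}$. Define
$$
u(\alpha)=\sum_{(f,j):\ f\alpha_j=\alpha}\epsilon_je^{-\rho(f)},
$$
where $f$ ranges over $G$. The sum is positive and finite. The map $(f,j)\mapsto(gf,j)$ is a bijection from the terms of $u(\alpha)$ to the terms of $u(g\alpha)$, and $|\rho(gf)-\rho(f)|\le\rho(g)$. So $w=u^2$ satisfies the required inequalities.

For $f_1,f_2\in G$ we have $i(f_1\alpha_j,f_2\alpha_k)=i(f_2^{-1}f_1\alpha_j,\alpha_k)\le M_{jk}e^{|f_1|+|f_2|}$. Hence the sum in (\ref{eq:self}) is at most
$$
\sum_{j,k}\epsilon_j\epsilon_kM_{jk}\Big(\sum_{f\in G}e^{-\|f\|}\Big)^2<\infty,
$$
and $w$ is admissible by Lemma \ref{lem:admissible}.
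\end{proof}

\subsection{From the minimum of the length to the quasiconformal maps}
We can now prove the two realization theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop:necessary}. Assume (iii). List the elements of $G$ as $s_1,s_2,\ldots$ and give the letters $s_j^{\pm1}$ the cost $(j+2)\log2$. Let $\|g\|$ be the least total cost of a word representing $g$. The sum of $e^{-\mathrm{cost}}$ over all letters is at most $1/2$, so $\sum_ge^{-\|g\|}\le2$.

Let $w$ be the weight from Lemma \ref{lem:weight}. By Proposition \ref{prop:minimum}, it is minimized by a surface $X$ of the first kind. Fix $g\in G$, represent it by a homeomorphism $f$, and let $Y$ be the complex structure on $S$ for which $f:Y\to X$ is conformal. Then $\ell_Y(\alpha)=\ell_X(g\alpha)$. Since pulling back by $f$ permutes the complex structures on $S$, the surface $Y$ minimizes the weight $w'(\alpha)=w(g\alpha)$.

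Theorem \ref{thm:stable}, with $a=e^{2\rho(g)}$, gives a quasiconformal map $X\to Y$ homotopic to the identity. Its composition with $f$ is a quasiconformal self-map of $X$ in the class $g$. Therefore
\begin{equation}
\label{eq:K}
K_X(g)\le\big(2e^{2\rho(g)}\big)^{C_0}\quad\mbox{for all }g\in G,
\end{equation}
which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
The lower bound is in Proposition \ref{prop:necessary}. For the upper bound, assume that $\lambda=\lambda(\Sigma)$ is finite. Then (\ref{eq:growth}) holds on the group generated by $\Sigma$ with $|g|=|g|_\Sigma\log(2\lambda)$. At most $2n(2n-1)^{k-1}$ elements have word length $k\geq1$, so we may take $\|g\|=|g|_\Sigma\log(2n)$ in the preceding proof. For $s\in\Sigma$ we have $e^{\rho(s)}\le4n\lambda$, and (\ref{eq:K}) gives $K_X(s)\le(32n^2\lambda^2)^{C_0}\le(2n\lambda)^{5C_0}$.
\end{proof}

We record two situations in which the criterion is easy to check.

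\begin{cor}
A countable subgroup $G$ of $\Map(S)$ lies in the modular group of a surface of the first kind in each of the following cases.
\begin{enumerate}
\item[(a)] A subgroup of finite index in $G$ lies in some modular group.
\item[(b)] For some complex structure $Z$, each element of $G$ changes the lengths $\ell_Z(\alpha)$, $\alpha\in\cS$, by a bounded factor.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $H\subset\Mod(Z)$ have finite index in $G$, and let $R\ni id$ be a set of representatives of its left cosets. For $g\in G$ and $r\in R$, write $gr=r'h(g,r)$ with $r'\in R$ and $h(g,r)\in H$. Since $h$ is a cocycle, $|g|=\frac12\max_{r\in R}\log K_Z(h(g,r))$ is a length function. Taking $r=id$, we get $i(g\alpha,\beta)=i(h(g,id)\alpha,(r')^{-1}\beta)$. There are finitely many choices of $r'$, so Lemma \ref{lem:necessary} gives (\ref{eq:growth}).

(b) Take $|g|=\sup_\alpha|\log(\ell_Z(g\alpha)/\ell_Z(\alpha))|$. By the collar lemma, $i(g\alpha,\beta)\le c\,\ell_Z(g\alpha)$ with $c$ depending only on $\ell_Z(\beta)$. This gives (\ref{eq:growth}).
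\end{proof}

\section{The stability of the minimum with respect to the weight}
\label{sec:stable}

We prove Theorem \ref{thm:stable}. The idea is to attach to each quadruple of ideal points two capacities, which depend only on the weight and on the cyclic order of the circle. At a minimum, the ratio of these capacities detects when the cross-ratio degenerates, and in which direction.

Until Subsection \ref{sub:boundary}, we fix a surface $X=\HH/\Gamma$ that minimizes a weight $w$. Let $\cL$ be the set of all lifts to $\HH$ of the closed geodesics in $\cS$. Each $\gamma\in\cL$ has the weight $w(\gamma)$ of its projection. We write $d$ for the hyperbolic distance, and $\gamma\pitchfork\omega$ when the geodesics $\gamma$ and $\omega$ cross transversely.

\subsection{The quadratic differential of a weight}
To a geodesic $\gamma$ with endpoints $\xi$ and $\eta$ we associate the quadratic differential
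$$
\varphi_\gamma(z)\,dz^2=\frac{(\xi-\eta)^2}{(z-\xi)^2(z-\eta)^2}\,dz^2 .
$$
This assignment commutes with M\"obius maps, and it gives $dz^2/z^2$ for the imaginary axis. It follows that
\begin{equation}
\label{eq:norm}
(\mathrm{Im}\,z)^2|\varphi_\gamma(z)|=\cosh^{-2}d(z,\gamma).
\end{equation}
Define the $\Gamma$-invariant function
$$
P(z)=\sum_{\gamma\in\cL}w(\gamma)\cosh^{-2}d(z,\gamma).
$$
The integral of $\cosh^{-2}d(z,\gamma)$ over the annular cover of $\alpha\in\cS$, where $\gamma$ is the core, equals $\ell_X(\alpha)\int_{\mathbb{R}}dr/\cosh r=\pi\ell_X(\alpha)$. Hence, with respect to the hyperbolic area,
\begin{equation}
\label{eq:integrable}
\int_XP=\pi\,\ell_X(w)<\infty .
\end{equation}
The logarithm of each term of $P$ is $2$-Lipschitz. So the series converges locally uniformly, and
\begin{equation}
\label{eq:harnack}
0<P(z)\le e^{2d(z,z')}P(z')\quad\mbox{for all }z,z'\in\HH .
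\end{equation}

\begin{lem}
\label{lem:balance}
We have $\sum_{\gamma\in\cL}w(\gamma)\varphi_\gamma=0$.
\end{lem}

\begin{proof}
By (\ref{eq:norm}) and (\ref{eq:integrable}), the series converges absolutely to a finite-area holomorphic quadratic differential $\Phi$ on $X$. Let $\Phi_\alpha$ be the sum of $\varphi_\gamma$ over the lifts of $\alpha$, so that $\Phi=\sum_\alpha w(\alpha)\Phi_\alpha$. Let $\mu$ be a Beltrami coefficient on $X$ with $\|\mu\|_\infty\le1$, and let $X_t$ be the complex structure defined by $t\mu$. Gardiner's formula \cite{Gardiner}, which involves only the annular cover of $\alpha$, states that
$$
\frac{d}{dt}\Big|_{t=0}\ell_{X_t}(\alpha)=\frac2\pi\,\mathrm{Re}\int_X\mu\,\Phi_\alpha .
$$
A $K$-quasiconformal map changes the lengths of closed geodesics by a factor of at most $K$ (see \cite{Wolpert}). Thus $|\ell_{X_t}(\alpha)-\ell_X(\alpha)|\le4|t|\,\ell_X(\alpha)$ for $|t|\le1/2$, and $\ell_{X_t}(w)$ can be differentiated term by term at $t=0$. Since $X$ is a minimum, $\mathrm{Re}\int_X\mu\Phi=0$ for every $\mu$. Therefore $\Phi=0$.
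\end{proof}

\subsection{The weight crossing a geodesic}
The vanishing of $\Phi$ forces every geodesic to be crossed by a definite part of the weight.

\begin{lem}
\label{lem:crossing}
For every geodesic $\omega$ in $\HH$ and every point $z\in\omega$,
$$
P(z)\le5\sum_{\gamma\in\cL,\ \gamma\pitchfork\omega}w(\gamma)\,e^{-d(z,\gamma\cap\omega)}.
$$
\end{lem}

\begin{proof}
For $r\ge0$, set
$$
\psi(r)=1-\sinh r\,\mathrm{arccot}(\sinh r)=\int_0^1\frac{v^2\,dv}{\sinh^2r+v^2}.
$$
The integrand lies between $v^2\cosh^{-2}r$ and $\cosh^{-2}r$. So the function
$$
p(z)=\sum_{\gamma\in\cL}w(\gamma)\,\psi(d(z,\gamma))
$$
satisfies $P/3\le p\le P$. (Up to sign, $p$ is the support function of a convex domain in Minkowski space, of the kind that appears in the work of Mess \cite{Mess}. We do not need this interpretation.) Differentiation gives
\begin{equation}
\label{eq:psi}
\psi'(0)=-\frac\pi2,\qquad\psi''=\psi+\cosh^{-2}r,\qquad\psi'\tanh r=\psi-\cosh^{-2}r .
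\end{equation}

Parametrize $\omega$ by arc length with $\omega(0)=z$. For $\gamma\in\cL$, let $r(t)=d(\omega(t),\gamma)$ and $\psi_\gamma(t)=\psi(r(t))$. Where $r(t)>0$, let $\vartheta$ be the angle between $\omega$ and the curve equidistant to $\gamma$. Then
$$
(r')^2=\sin^2\vartheta,\qquad r''=\tanh r\cos^2\vartheta,\qquad\mathrm{Re}\big(\varphi_\gamma(\omega)(\omega')^2\big)=\frac{\cos2\vartheta}{\cosh^2r}.
$$
By (\ref{eq:psi}), the last expression equals $\psi_\gamma-\psi_\gamma''$. If $\omega$ crosses $\gamma$ at time $t_\gamma$ and at angle $\theta_\gamma$, then $\psi_\gamma'$ jumps by $-\pi\sin\theta_\gamma$ at $t_\gamma$. Thus, in the sense of distributions,
$$
\psi_\gamma-\psi_\gamma''=\mathrm{Re}\big(\varphi_\gamma(\omega)(\omega')^2\big)+\pi\sin\theta_\gamma\,\delta_{t_\gamma},
$$
where the Dirac mass is present only if $\gamma\pitchfork\omega$. The formula also holds for $\gamma=\omega$, when both sides equal $1$.

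Multiply by $w(\gamma)$ and sum over $\cL$. The series of functions converge locally uniformly, and the quadratic differentials cancel by Lemma \ref{lem:balance}. Writing $p(t)$ for $p(\omega(t))$, we obtain
$$
p-p''=m,\qquad m=\pi\sum_{\gamma\pitchfork\omega}w(\gamma)\sin\theta_\gamma\,\delta_{t_\gamma}.
$$
In particular, the positive measure $m$ is locally finite. On an interval $[-T_1,T_2]$, the Green's function of $1-d^2/dt^2$ with pole at $0$ is at most $\frac12e^{-|t|}$. The solution of the homogeneous equation with boundary values $0$ and $1$ takes the value $\sinh T_1/\sinh(T_1+T_2)\le e^{-T_2}$ at $0$. Therefore
\begin{equation}
\label{eq:green}
p(0)\le\frac12\int e^{-|t|}\,dm+e^{-T_1}p(-T_1)+e^{-T_2}p(T_2).
\end{equation}

We claim that $\liminf_{t\to\infty}e^{-t}p(t)=0$. Otherwise there is $c>0$ such that $P(x_t)\ge ce^t$ for all large $t$, where $x_t\in X$ is the projection of $\omega(t)$. Since $P$ is continuous on $X$, the points $x_t$ leave every compact set. For each $A\in\Gamma\setminus\{id\}$, the function $\zeta\mapsto\log\sinh\frac12d(\zeta,A\zeta)$ is $1$-Lipschitz on $\HH$. So there is $c_1\in(0,1)$ such that the injectivity radius of $X$ is at least $\epsilon_t=c_1e^{-t}$ at all points within distance $t$ of $x_0$.

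On the last unit segment of a shortest path from $x_0$ to $x_t$, choose at least $1/(2\epsilon_t)$ points at mutual distances at least $2\epsilon_t$. The open disks of radius $\epsilon_t$ around these points are embedded and disjoint. Hence the ball of radius $2$ around $x_t$ has area at least $\epsilon_t$. By (\ref{eq:harnack}), the integral of $P$ over this ball is at least $e^{-4}cc_1$. These balls leave every compact set, which contradicts (\ref{eq:integrable}) and proves the claim.

The claim applies to both ends of $\omega$, so the last two terms in (\ref{eq:green}) can be made arbitrarily small. The lemma follows because $P\le3p$ and $3\pi/2<5$.
\end{proof}

\subsection{The capacity of a box of geodesics}
Four distinct points cut $\partial\HH$ into four closed arcs. A {\it box} $B$ is the set of geodesics joining two opposite arcs $I$ and $J$. The other two arcs define the box $B^\perp$. The {\it length} $L(B)$ is the distance between the geodesic joining the endpoints of $I$ and the geodesic joining the endpoints of $J$.

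For a Borel probability measure $\nu$ on $B$, write $i(\nu,\gamma)=\nu\{\omega\in B:\omega\pitchfork\gamma\}$. We define the {\it capacity} of $B$ by
$$
\capa_w(B)=\inf_\nu\ \sum_{\gamma\in\cL}w(\gamma)\,i(\nu,\gamma)^2 .
$$

\begin{prop}
\label{prop:capacity}
There is an absolute constant $C_1\geq1$ such that every box $B$ with $L(B)\ge1$ satisfies $\capa_w(B)>0$, $\capa_w(B^\perp)<\infty$ and
$$
L(B)\,\capa_w(B^\perp)\le C_1\,\capa_w(B).
$$
\end{prop}

\begin{proof}
Let $L=L(B)$. After conjugating $\Gamma$, we have $I=[-1,1]$ and $J=\{|x|\ge e^L\}\cup\{\infty\}$. Let $z_t$ be the point of the imaginary axis at height $e^t$, and set
$$
\sigma=\{z_t:0\le t\le L\},\qquad\Pi=\int_0^LP(z_t)\,dt\in(0,\infty).
$$
By (\ref{eq:norm}), a geodesic $\gamma$ with endpoints $\xi$ and $\eta$ satisfies
\begin{equation}
\label{eq:distance}
\frac1{\cosh d(z_t,\gamma)}=\frac{e^t|\xi-\eta|}{\sqrt{(\xi^2+e^{2t})(\eta^2+e^{2t})}},
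\end{equation}
where a limit is understood if an endpoint is $\infty$. We compare both capacities with $\Pi$.

{\it The upper bound for $B^\perp$.} Fix $t\in[0,L]$ and a unit interval in $[0,L]$ that contains $t$. Let $\nu$ be the distribution of the geodesic with endpoints $\pm e^s$, where $s$ is uniform in this interval. This is a probability measure on $B^\perp$. To estimate $i(\nu,\gamma)$, rescale so that $t=0$ and $|s|\le1$. The geodesic with endpoints $\pm e^s$ crosses $\gamma$ only if $e^s$ lies between $|\xi|$ and $|\eta|$. Put $\Delta=\big|\arctan|\xi|-\arctan|\eta|\big|\le\pi/2$. The derivative of $\arctan e^s$ is $1/(2\cosh s)$, so
$$
i(\nu,\gamma)\le2\Delta\cosh1\le5\sin\Delta=\frac{5\,\big||\xi|-|\eta|\big|}{\sqrt{(\xi^2+1)(\eta^2+1)}}\le\frac5{\cosh d(z_t,\gamma)}.
$$
Thus $\capa_w(B^\perp)\le25P(z_t)$ for every $t\in[0,L]$. Integration gives
\begin{equation}
\label{eq:upper}
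L\,\capa_w(B^\perp)\le25\,\Pi .
\end{equation}

{\it The lower bound for $B$.} Set $\kappa(\gamma)=1/\cosh d(\gamma,\sigma)$. For each $\gamma$, there is a unit segment of $\sigma$ on which $\cosh d(z_t,\gamma)\le e\cosh d(\gamma,\sigma)$. Hence
\begin{equation}
\label{eq:kappa}
\sum_{\gamma\in\cL}w(\gamma)\kappa(\gamma)^2\le e^2\,\Pi .
\end{equation}

Let $\omega\in B$. Its endpoints satisfy $|\xi|\le1\le e^t\le|\eta|$ for $t\in[0,L]$, and $|\eta|\ge e$. The right side of (\ref{eq:distance}) for $\omega$ is then at least $(1-e^{-1})/2>1/\cosh2$. So $\omega$ contains a point within distance $2$ of $z_t$. Lemma \ref{lem:crossing} at this point, together with (\ref{eq:harnack}), gives
\begin{equation}
\label{eq:pointwise}
P(z_t)\le5e^6\sum_{\gamma\pitchfork\omega}w(\gamma)\,e^{-d(z_t,\gamma\cap\omega)}.
\end{equation}
Let $\zeta=\gamma\cap\omega$, and let $z_{t_0}$ be the point of $\sigma$ nearest to $\zeta$. The angle at $z_{t_0}$ in the triangle with vertices $\zeta$, $z_{t_0}$ and $z_t$ is at least $\pi/2$. By the law of cosines, $\cosh d(z_t,\zeta)\ge\cosh d(\zeta,\sigma)\cosh(t-t_0)$. Therefore
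$$
\int_0^Le^{-d(z_t,\zeta)}\,dt\le\frac\pi{\cosh d(\zeta,\sigma)}\le\pi\kappa(\gamma).
$$
Integrating (\ref{eq:pointwise}) in $t$, we find that every $\omega\in B$ satisfies
$$
\Pi\le5\pi e^6\sum_{\gamma\pitchfork\omega}w(\gamma)\kappa(\gamma).
$$
Now integrate in $\omega$ against any probability measure $\nu$ on $B$. The Cauchy-Schwarz inequality and (\ref{eq:kappa}) give
$$
\Pi\le5\pi e^6\sum_{\gamma\in\cL}w(\gamma)\kappa(\gamma)\,i(\nu,\gamma)\le5\pi e^7\,\Pi^{1/2}\Big(\sum_{\gamma\in\cL}w(\gamma)\,i(\nu,\gamma)^2\Big)^{1/2}.
$$
Thus $\Pi\le25\pi^2e^{14}\capa_w(B)$. Together with (\ref{eq:upper}), this proves the proposition.
\end{proof}

\subsection{The boundary map between two minima}
\label{sub:boundary}
We apply Proposition \ref{prop:capacity} on each of the two surfaces.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Proposition \ref{prop:minimum}, $X=\HH/\Gamma$ and $Y=\HH/\Gamma'$ are of the first kind. A homeomorphism between such surfaces induces a homeomorphism of the ideal boundaries of their universal covers that conjugates the covering groups. This is classical in finite type and is proved in \cite[\S 3]{Saric-tracks} in infinite type. Let $h:\partial\HH\to\partial\HH$ be the orientation-preserving homeomorphism induced by the identity of $S$.

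The map $h$ acts on geodesics through their endpoints. It preserves crossings, and it sends the lifts of each $\alpha\in\cS$ for $X$ onto the lifts of $\alpha$ for $Y$. So, for every box $B$,
\begin{equation}
\label{eq:compare}
a^{-1}\capa_w(B)\le\capa_{w'}(hB)\le a\,\capa_w(B).
\end{equation}
Suppose that $L(B)\ge1$ and $L(hB^\perp)\ge1$. We use Proposition \ref{prop:capacity} for $hB^\perp$ on $Y$, then (\ref{eq:compare}), then Proposition \ref{prop:capacity} for $B$ on $X$, and (\ref{eq:compare}) again:
\begin{equation*}
\begin{split}
L(B)L(hB^\perp)\,\capa_{w'}(hB)&\le C_1L(B)\,\capa_{w'}(hB^\perp)\le C_1a\,L(B)\,\capa_w(B^\perp)\\
&\le C_1^2a\,\capa_w(B)\le C_1^2a^2\,\capa_{w'}(hB).
\end{split}
\end{equation*}
The number $\capa_{w'}(hB)$ is finite by the proposition on $Y$. It is positive by the proposition on $X$ and (\ref{eq:compare}). We conclude that
\begin{equation}
\label{eq:product}
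L(B)\,L(hB^\perp)\le C_1^2a^2 .
\end{equation}

Normalize $h$ to fix $\infty$. For $x\in\mathbb{R}$ and $t>0$, let $B$ be the box defined by the arcs $[x-t,x]$ and $[x+t,\infty]$, and let
$$
Q=\frac{h(x+t)-h(x)}{h(x)-h(x-t)}.
$$
Then $\cosh L(B)=\cosh L(B^\perp)=3$, so both of these lengths exceed $1$. Moreover,
$$
\cosh L(hB)=1+2Q,\qquad\cosh L(hB^\perp)=1+2/Q .
$$
By (\ref{eq:product}) for $B$ and for $B^\perp$, each of the lengths $L(hB)$ and $L(hB^\perp)$ is either less than $1$ or at most $C_1^2a^2$. Therefore $h$ is quasisymmetric, with a constant that depends only on $a$.

By the Beurling-Ahlfors theorem (see \cite{Ahlfors}), $h$ has a quasiconformal extension with dilatation bounded in terms of $a$. The conformally natural extension of Douady and Earle \cite{DE} is then $K(a)$-quasiconformal, where $K(a)$ depends only on $a$. It conjugates $\Gamma$ to $\Gamma'$ by the same isomorphism as $h$. So it projects to a $K(a)$-quasiconformal map $X\to Y$ homotopic to the identity.

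To obtain a polynomial bound, let $N=\max\{1,\lceil\log_2a\rceil\}$ and $w_j=w^{1-j/N}(w')^{j/N}$ for $0\le j\le N$. These weights are admissible because $w_j\le aw$. Choose $X_j$ minimizing $w_j$, with $X_0=X$ and $X_N=Y$. Consecutive weights differ by a factor of at most $2$. Composing the resulting $K(2)$-quasiconformal maps $X_j\to X_{j+1}$, we obtain a map $X\to Y$ with dilatation at most $K(2)^N\le(2a)^{C_0}$, where $C_0=\log_2K(2)$.
\end{proof}

\section{The sharpness of the criterion}
\label{sec:examples}

The examples in this section are built from Dehn twists $T_\gamma$. We use the standard inequality (see \cite[Chapter 3]{FM})
\begin{equation}
\label{eq:twist}
i(T_\gamma^{k}\alpha,\beta)\le i(\alpha,\beta)+|k|\,i(\alpha,\gamma)\,i(\gamma,\beta).
\end{equation}

\begin{prop}
There is a group of mapping classes with two generators that lies in no modular group, although each of its elements lies in one.
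\end{prop}

\begin{proof}
Let $S$ be a bi-infinite chain of handles, and let $\tau$ be the shift by one handle. In one handle choose curves $\alpha_0$ and $\beta_0$ that cross once, and put $\alpha_k=\tau^k\alpha_0$. For a sequence of integers $\mathbf{m}=(m_k)_{k\in\mathbb{Z}}$, let $D_{\mathbf m}=\prod_kT_{\alpha_k}^{m_k}$. Let $D$ be the product with exponents $|k|!$, and let $G$ be generated by $\tau$ and $D$. The word $\tau^{-k}D\tau^k$ has length $2k+1$, and $i(\tau^{-k}D\tau^k\beta_0,\beta_0)=k!$. So $\lambda(\{\tau,D\})=\infty$.

Every element of $G$ has the form $g=D_{\mathbf m}\tau^j$. If $j=0$, then $\lambda(\{g\})=1$ by (\ref{eq:twist}), and Theorem \ref{thm:fg} applies. If $j\ne0$, choose integers $r_k$ with $r_k-r_{k-j}=m_k$. Then $g=D_{\mathbf r}\tau^jD_{\mathbf r}^{-1}$ is conjugate to a shift, which is conformal for a periodic complex structure.
\end{proof}

For the other two examples, let $\cC\subset\cS$ be a finite set of curves that pairwise cross at most once, and put $M_\cC(\alpha)=\max_{\gamma\in\cC}i(\alpha,\gamma)$. By (\ref{eq:twist}), a twist along a curve of $\cC$ at most doubles $M_\cC$. Therefore a word $g$ of length at most $m$ in these twists and their inverses satisfies
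\begin{equation}
\label{eq:word}
i(g\alpha,\beta)\le i(\alpha,\beta)+2^mM_\cC(\alpha)M_\cC(\beta).
\end{equation}

\begin{prop}
If $S$ has infinite genus, then $\Map(S)$ has an uncountable subgroup that satisfies condition (iii) of Theorem \ref{thm:main} and lies in no modular group.
\end{prop}

\begin{proof}
Choose a locally finite family of disjoint compact subsurfaces $S_k$ of genus $k$, for $k\geq1$. Let $\cC_k$ consist of $k$ disjoint non-homotopic curves in $S_k$, together with a curve $\beta_k$ in $S_k$ that crosses each of them once. Let $G_m$ be the set of products $\prod_kg_k$, where each $g_k$ is a word of length at most $m$ in the twists along $\cC_k$. Then $G=\bigcup_mG_m$ is an uncountable group, with the length function $|g|=\min\{m:g\in G_m\}\log2$.

A curve meets only finitely many $S_k$, and $g_j$ does not change $M_{\cC_k}$ for $j\ne k$. By (\ref{eq:word}),
$$
i(g\alpha,\beta)\le i(\alpha,\beta)+e^{|g|}\sum_kM_{\cC_k}(\alpha)M_{\cC_k}(\beta),
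$$
where the sum is finite. So (\ref{eq:growth}) holds.

Let $X$ be any complex structure, and let $\gamma_k$ be a longest curve of $\cC_k$ on $X$. The geodesic $\beta_k$ crosses $k$ disjoint collars, so
$$
\ell_X(\gamma_k)\ge\ell_X(\beta_k)\ge2k\,\mathrm{arcsinh}\frac1{\sinh(\ell_X(\gamma_k)/2)}.
$$
Hence $\ell_X(\gamma_k)\to\infty$. By Matsuzaki \cite{Matsuzaki}, a product of Dehn twists along disjoint closed geodesics of unbounded lengths has no quasiconformal representative. Thus $\prod_kT_{\gamma_k}\in G_1$ is not in $\Mod(X)$.
\end{proof}

\begin{prop}
For arbitrarily large $n$, there is a set $\Sigma$ of $n$ Dehn twists on a closed surface such that $\lambda(\Sigma)\le2$ and $\max_{s\in\Sigma}K_X(s)>n/2$ for every complex structure $X$.
\end{prop}

\begin{proof}
Let $N$ be a power of $2$, and let $(H_{jk})$ be a Hadamard matrix of order $N$. Its entries are $\pm1$ and its operator norm is $\sqrt N$. Plumb $2N$ annuli with oriented cores $\alpha_1,\ldots,\alpha_N,\beta_1,\ldots,\beta_N$ so that $\alpha_j$ crosses $\beta_k$ once, with sign $H_{jk}$, and there are no other crossings. Cap off the boundary components with one-holed tori. Let $\Sigma$ consist of the $n=2N$ twists along these curves. Then $\lambda(\Sigma)\le2$ by (\ref{eq:word}).

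Given $X$, let $x_j$ and $y_k$ be the real harmonic one-forms dual to $\alpha_j$ and $\beta_k$, with their $L^2$-norms. Then
$$
N^2=\Big|\sum_{j,k}H_{jk}\int_Xx_j\wedge y_k\Big|\le\sqrt N\Big(\sum_j\|x_j\|^2\Big)^{1/2}\Big(\sum_k\|y_k\|^2\Big)^{1/2}.
$$
So one of these forms, say $x$, has $\|x\|^2\ge\sqrt N$. The corresponding twist $s$ sends the cohomology class of the conjugate form $*x$ to the class of $*x\pm\|x\|^2x$. A $K$-quasiconformal map multiplies the squared norm of the harmonic representative of a class by at most $K$. Since $x$ and $*x$ are orthogonal, $K_X(s)\ge1+\|x\|^4>N$.
\end{proof}

\end{document}
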